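\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand{\DV}{\textsc{Distinct Vectors}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\sd}{\mathbin{\triangle}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{rrule}{Reduction Rule}

\title{Which Sets of Hamming Distances Make Distinguishing Vectors Easy?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \DV{}, one keeps as few columns of a matrix as possible without making two rows equal. We classify its complexity on matrices whose pairwise row Hamming distances lie in an arbitrary fixed finite set~$L$. Over unrestricted alphabets, the problem is NP-complete if $L$ contains $a<b$ such that $b<2a$, or $b=2a$ and $a$ is even. Otherwise, it is solvable in polynomial time. Over each fixed alphabet of at least four letters, it is NP-complete if $L$ contains numbers $2w,a,b$ with $2w\le b$ and $0<b-a\le 2\lfloor w/2\rfloor$. Otherwise, it is solvable in linear time. The algorithms rest on structure theorems showing that gaps in the set of distances force bounded tree-depth.
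\end{abstract}

\section{Introduction}

A basic goal of combinatorial feature selection is to find a few attributes that suffice to tell all records of a table apart. With records as rows and attributes as columns, this is the following problem.

\begin{quote}
\DV{}\\
\textbf{Input:} An $n\times d$ matrix $S$ without repeated rows, and an integer~$k$.\\
\textbf{Question:} Can one choose at most $k$ columns so that any two rows differ in a chosen column?
\end{quote}

Froese, van Bevern, Niedermeier, and Sorge~\cite{FBNS} studied how the Hamming distances between the rows govern the complexity of this problem. For binary matrices with constant minimum distance~$h$ and maximum distance~$H$, they located the border between P and NP-completeness at $H=2\lceil h/2\rceil+1$. Their main open question concerns the tractable cases over larger alphabets. They also ask for a structural analysis of such matrices.

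We study a more general question. For a finite set~$L$ of positive integers, call $S$ an \emph{$L$-matrix} if the distance between any two of its rows belongs to~$L$. For which sets~$L$ is \DV{} tractable on $L$-matrices? The two extreme distances do not determine the answer. Data may be clustered on many scales and still be easy, and small changes of~$L$ matter: we will see that $\{3,6\}$ and $\{5,10\}$ are easy over every alphabet, whereas $\{4,8\}$ is hard for binary matrices.

\paragraph*{Related Work}
\DV{} is NP-hard and appears as the minimal reduct problem in rough set theory~\cite{SR}. Its binary case is \textsc{Test Cover}~\cite{GJ}. Charikar et al.~\cite{CGKRS} proved logarithmic inapproximability. Pilipczuk and Sorge~\cite{PS} and Chakraborty et al.~\cite{CFMT} gave conditional double-exponential lower bounds in~$k$. The latter authors also solve \textsc{Test Cover} on incidence graphs of bounded treewidth. Koana et al.~\cite{KFN} studied binary matrix completion with distances confined to an interval. We know of no earlier complexity classification for arbitrary distance sets.

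Codes with prescribed distances have mainly been studied for their maximum size; see, for example,~\cite{Deza,HKP,DLY}. From this area we borrow the $\Delta$-system method of Deza, Erd\H{o}s, and Frankl~\cite{DEF} and F\"uredi~\cite{Fur}, and the standard encoding of words by sets (compare~\cite{HHY}). We apply the method to pieces of a long path of rows, in order to bound the length of such paths.

\paragraph*{Results and Outline}
Two arithmetic patterns decide the complexity.

\begin{definition}
A \emph{tight pair} in $L$ consists of $a,b\in L$ such that $a<b<2a$, or $b=2a$ and $a$ is even. A \emph{tight triple} $(2w,a,b)$ in $L$ consists of $2w,a,b\in L$, where $w$ is an integer, such that
\[
2w\le b\qquad\text{and}\qquad 0<b-a\le 2\lfloor w/2\rfloor .
\]
The number $2w$ may coincide with $a$ or with~$b$.
\end{definition}

Our main result consists of two dichotomies, each valid for every finite~$L$ (\autoref{tab}). For each fixed alphabet size $q\ge4$, \DV{} on $L$-matrices is NP-complete if $L$ has a tight triple, and solvable in linear time otherwise (Section~\ref{sec:fixed}). If the alphabet is part of the input, then it is NP-complete if $L$ has a tight pair, and solvable in polynomial time otherwise (Section~\ref{sec:general}). All hard cases are also APX-hard.

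In a tight triple, $(a,b)$ is a tight pair. So the finite sets fall into three classes, provided that $\mathrm{P}\ne\mathrm{NP}$:
\begin{itemize}
\item easy over unrestricted alphabets, such as $\{2,5,10,21\}$;
\item easy over each fixed alphabet but hard in general, such as $\{4,7,11,15\}$;
\item hard with four letters, such as $\{6,11,13\}$.
\end{itemize}
The question of Froese et al.\ corresponds to the special case in which $L$ is an interval.

The linear-time algorithm also works for $q\in\{2,3\}$ and extends to column costs, class labels, counting, and outliers. For these two alphabet sizes we obtain a dichotomy when all distances are even, but not for every~$L$. Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:conc} lists open problems.

\begin{table}[t]
\centering\small
\caption{Complexity of \DV{} on $L$-matrices, where $H=\max L$.}
\label{tab}
\begin{tabular}{llll}
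\toprule
Alphabet size & Condition on $L$ & Complexity & Reference\\
\midrule
fixed $q\ge4$ & tight triple & NP-complete & Theorem~\ref{thm:hardfixed}\\
fixed $q\ge2$ & no tight triple & $f(H,q)\cdot nd$ time & Theorem~\ref{thm:easyfixed}\\
unrestricted & tight pair & NP-complete & Theorem~\ref{thm:hardgen}\\
unrestricted & no tight pair & $f(H)\cdot(nd)^{O(1)}$ time & Theorem~\ref{thm:easygen}\\
$2$ & $|L|=1$, $L$ part of the input & NP-complete & Proposition~\ref{prop:equi}\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Notation}
Let $[m]=\{1,\dots,m\}$ and $H=\max L$. Letters are nonnegative integers, and arithmetic operations take unit time. For rows $x,y$, let $D(x,y)$ be the set of columns in which they differ and let $\Delta(x,y)=|D(x,y)|$. A \emph{solution} is a set of columns meeting $D(x,y)$ for all $x\ne y$, and $\opt(S)$ is the least size of a solution. Membership of \DV{} in NP is immediate. The letter~$f$ in a running time denotes a computable function.

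\paragraph*{Rows as Sets}
Renaming the letters within a column preserves distances and solutions. In the algorithmic sections, we therefore assume that some row is zero. We represent a row~$x$ by
\[
\hat x=\{j\mid x_j\ne0\}\cup\{(j,x_j)\mid x_j\ne0\}.
\]
The pairs $(j,\sigma)$ are called \emph{symbols}, and both columns and symbols are called \emph{elements}. In an $L$-matrix, $|\hat x|\le 2H$. Checking each column separately gives
\[
2\Delta(x,y)=|\hat x\sd\hat y|,
\]
where $\sd$ is the symmetric difference. Suppose that $\hat x'$ arises from $\hat x$ by replacing a subset~$P$ with an equally large set that is disjoint from $\hat x\cup\hat y$. Then
\begin{equation}\label{eq:replace}
\Delta(x',y)=\Delta(x,y)+|P\cap\hat y|.
\end{equation}

\paragraph*{Known Results}
We use three theorems.
\begin{enumerate}
\item The sunflower lemma~\cite{ER}: for all $r,m$, every sufficiently long sequence of sets of size at most~$r$ has $m$ terms whose pairwise intersections all equal one set, the \emph{core}. Repeated terms are allowed, and the required length is computable.
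\item The theorem of Arnborg, Lagergren, and Seese~\cite{ALS}, which extends Courcelle's theorem: fix a monadic second-order (MSO) formula $\varphi(K)$. Given a vertex-labeled, vertex-weighted graph~$G$ and a tree decomposition of width~$t$, one can minimize the weight of a vertex set satisfying~$\varphi$, and count the sets satisfying~$\varphi$, in $f(t)\cdot|G|$ time.
\item Computing a minimum vertex cover of a cubic graph~$G$ is NP-hard and APX-hard~\cite{AK}. We denote its size by $\tau(G)$.
\end{enumerate}

\section{Fixed Alphabets and Tight Triples}\label{sec:fixed}

We first show that a tight triple leaves enough room to encode a graph in the rows. We then show that, without one, the rows cannot even encode a long path.

\subsection{NP-Completeness in the Presence of a Tight Triple}

The following lemma allows our reductions to be off by a small constant.

\begin{lemma}\label{lem:transfer}
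Let $\mathcal M$ be a class of matrices and $\kappa\in\{0,1,2\}$. Suppose that every cubic graph $G=(V,E)$ can be mapped in polynomial time to a matrix $S_G\in\mathcal M$ such that
\begin{enumerate}
\item[(i)] $\opt(S_G)\le\tau(G)+\kappa|E|+3$, and
\item[(ii)] every solution $K$ can be turned in polynomial time into a vertex cover of $G$ of size at most $|K|-\kappa|E|+3$.
\end{enumerate}
Then \DV{} is NP-hard and APX-hard on $\mathcal M$.
\end{lemma}

\begin{proof}
Let $G'$ consist of seven disjoint copies of~$G$. If $\tau(G)\le k$, then $\opt(S_{G'})\le7(k+\kappa|E|)+3$ by~(i). If $\tau(G)>k$, then $\opt(S_{G'})\ge7(k+\kappa|E|)+4$ by~(ii). This proves NP-hardness.

Since $|E|\le3\tau(G)$, a $(1+\varepsilon)$-approximate solution for $S_G$ yields a vertex cover of size at most $\tau(G)+6+\varepsilon(7\tau(G)+3)$. Graphs with bounded $\tau(G)$ can be solved exactly, so APX-hardness follows.
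\end{proof}

We use two kinds of columns. A \emph{private column} has exactly one nonzero entry. Suppose that the rows are distinct without the private columns. Then, as observed in~\cite{FBNS}, every solution can be converted into one without private columns and of no larger size. Indeed, after dropping a private column of row~$x$ from a solution, $x$ coincides with at most one other row, and one non-private column separates the two. This applies to all padding columns below, so in checking~(ii) we assume that $K$ contains none of them.

Next, consider a set of rows with distinct positive labels. A \emph{$\lambda$-block} for this set consists of $\lceil\lambda/2\rceil$ columns that are~$1$ in these rows and~$0$ elsewhere, except that for odd~$\lambda$ the first column holds the labels in place of the $1$'s. Two rows that share a $\lambda$-block are closer by exactly~$\lambda$ than they would be if each had its own copy of the block.

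\begin{theorem}\label{thm:hardfixed}
If $L$ has a tight triple $(2w,a,b)$, then \DV{} is NP-complete and APX-hard on $L$-matrices over four letters. If $b=2w$ and $a$ is even, then two letters suffice.
\end{theorem}

\begin{proof}
Let $\lambda=b-a$, so that $2\lceil\lambda/2\rceil\le w$. Let $G=(V,E)$ be cubic. In both cases below we construct a graph~$G'$ and create one row for each edge of~$G'$. For each vertex of~$G'$, we add a $\lambda$-block for its incident edges. We pad every row with $w-2\lceil\lambda/2\rceil$ private columns. So far, disjoint edges have distance~$2w$ and adjacent edges have distance~$2w-\lambda$.

\textbf{Case 1} ($b>2w$ or $\lambda$ odd). Obtain $G'$ by subdividing every edge of~$G$ twice. Color the three edges at each original vertex with $1,2,3$, and give each middle edge a color different from those of its two neighbors. This is a proper edge coloring, and we use the colors as labels in the blocks. Add $b-2w$ \emph{color columns}, in which each row holds its color. Edges of the same color have distance~$2w$. Edges of different colors have distance~$b$ if they are disjoint and $a$ otherwise. Thus, we have an $L$-matrix over $\{0,1,2,3\}$.

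We verify Lemma~\ref{lem:transfer} for $\kappa=1$. Adding one subdivision vertex per edge to a minimum vertex cover of~$G$ gives a vertex cover~$T$ of~$G'$ of size $\tau(G)+|E|$. Select the first column of the block of each $v\in T$, and one color column if there is any. Let $e\ne e'$ be edges and $v\in T\cap e$. If $v\notin e'$, then the column of~$v$ separates them. Otherwise, their colors differ. They are then separated by the color column if $b>2w$, and by the column of~$v$ if $\lambda$ is odd. This proves~(i).

Conversely, given a solution~$K$, let $T$ be the set of vertices whose blocks meet~$K$. Two edges of the same color that avoid~$T$ would agree on~$K$. Hence, adding at most three vertices to~$T$ gives a vertex cover of~$G'$. For every $uv\in E$, this cover contains a subdivision vertex of~$uv$, and it contains both unless it contains $u$ or~$v$. We obtain a vertex cover of~$G$ of size at most $|K|+3-|E|$, which proves~(ii).

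\textbf{Case 2} ($b=2w$ and $\lambda$ even). Here the matrix is binary with distances $a$ and~$b$. We combine the incidence-matrix reduction of~\cite{FBNS} with a subdivision gadget. Obtain $G'$ by replacing each $uv\in E$ with new vertices $p,p',p''$ and edges $up$, $vp$, $pp'$, $p'p''$. The columns of a block are identical, so solutions correspond to vertex sets~$T$ for which the traces $e\cap T$ of the edges are distinct.

We take $\kappa=2$. A vertex cover of~$G$ together with all vertices $p,p'$ has distinct traces, which proves~(i). Conversely, if $T$ has distinct traces, then adding at most one vertex makes all traces nonempty. Now the edges $pp'$ and $p'p''$ force two of $p,p',p''$ into~$T$, and the edges $up$ and $vp$ force $u$ or~$v$ into~$T$. So $T\cap V$ is a vertex cover of size at most $|K|+1-2|E|$.
\end{proof}

\subsection{Linear-Time Solvability in the Absence of Tight Triples}

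The obstruction to tractability is the following kind of path.

\begin{definition}
A \emph{chain} of length $N$ is a sequence of distinct rows $x_1,\dots,x_N$ together with distinct elements $e_i\in\hat x_i\cap\hat x_{i+1}$ for $i\in[N-1]$. The pair $(x_i,x_{i+1})$ is a \emph{step} and $e_i$ is its \emph{link}. A \emph{subchain} consists of consecutive rows and their links.
\end{definition}

The \emph{entry graph} of $S$ has the rows, the columns, and the occurring symbols as vertices. Each symbol $(j,\sigma)$ is adjacent to column~$j$ and to all rows~$x$ with $x_j=\sigma$.

\begin{lemma}\label{lem:algo}
If $S$ has no chain of length~$N$, then its entry graph has tree-depth less than~$4N$, and $\opt(S)$ can be computed in $f(N)\cdot nd$ time once this graph is given.
\end{lemma}

\begin{proof}
A path in the entry graph has at most three consecutive vertices that are not rows. Between two successive rows, it contains either one symbol, or a column and two of its symbols. In both cases this part of the path contains an element common to the two rows. So a path on $4N$ vertices would give a chain of length~$N$.

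Consequently, all root paths in a depth-first search forest have fewer than $4N$ vertices. This bounds the tree-depth, and the root paths are the bags of a tree decomposition. A set~$K$ of columns is a solution if and only if, for any two distinct rows, some symbol is adjacent to a column in~$K$ and to exactly one of the two rows. This is an MSO property, so the theorem of~\cite{ALS} applies.
\end{proof}

To bound chains, we apply the sunflower lemma to tuples of rows. The next lemma holds over every alphabet.

\begin{lemma}\label{lem:tuples}
For all $\ell\ge1$ and $m\ge2$, there is $M=M(\ell,m,H)$ with the following property. Among any $M$ given $\ell$-tuples of rows of an $L$-matrix, there are $m$ tuples $(x^s_1,\dots,x^s_\ell)$, $s\in[m]$, and there is a set~$C$ of at most $2H\ell$ elements, such that the \emph{petals} $P^s_i=\hat x^s_i\setminus C$ satisfy, for all $s\ne t$ and all $i,j$,
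\begin{enumerate}
\item[(a)] $\hat x_i^s\cap C=\hat x_i^t\cap C$ and $|P_i^s|=|P_i^t|$,
\item[(b)] $P_i^s\cap P_j^t=\emptyset$, and
\item[(c)] $\Delta(x_i^t,x_j^s)=\Delta(x_i^s,x_j^s)+|P_i^s\cap P_j^s|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each tuple defines a union $\hat x_1\cup\dots\cup\hat x_\ell$ of size at most $2H\ell$. Take a large sunflower of these unions, with core~$C$. This gives~(b). The sequence $(\hat x_i\cap C,|\hat x_i|)_{i\in[\ell]}$ takes at most $(2^{2H\ell}(2H+1))^\ell$ values, so the pigeonhole principle gives $m$ tuples satisfying~(a). Then (c) follows from~\eqref{eq:replace}.
\end{proof}

For the next two lemmas, let $S$ be an $L$-matrix over $q$ letters, where $L$ has no tight triple. The arithmetic condition enters only in the first of them.

\begin{lemma}\label{lem:overlap}
Let $m>\max\{q,2H\}$ and let $x^1,\dots,x^m$ be rows with $\hat x^s=B\cup P^s$. Suppose that $B,P^1,\dots,P^m$ are pairwise disjoint and that the $P^s$ have the same positive size. If $\hat y$ and $\hat y'$ both meet $P^1$, then $\hat y\cap\hat y'\cap P^1\ne\emptyset$.
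\end{lemma}

\begin{proof}
Write $x=x^1$ and $P=P^1$. If $P$ contains a column, then it contains the symbol of~$x$ in that column, since otherwise $x^2$ would have this symbol but not the column. Conversely, suppose that $P$ contains a symbol of a column $j\in B$. Then $B$ contains no symbol of~$j$, so every $P^s$ contains one. This needs $m>q$ different letters, which is impossible. Hence, $P$ consists of $w\ge1$ columns and their $w$ symbols, and $2w=\Delta(x^1,x^2)\in L$.

It suffices to show that a row~$y$ with $\hat y\cap P\ne\emptyset$ is nonzero in more than half of these $w$ columns. This is clear for $y=x$, so let $y\ne x$. Since $m>2H$, some $P^s$ is disjoint from~$\hat y$. By~\eqref{eq:replace},
\[
g:=\Delta(x^s,y)=\Delta(x,y)+|P\cap\hat y|\in L.
\]
The set $\hat x^s\sd\hat y$ contains $P^s$ and $P\cap\hat y$, so $g>w$. If $g<2w$, then $2w-g\le w-1\le2\lfloor w/2\rfloor$, and $(2w,g,2w)$ is a tight triple. Thus, $g\ge2w$. As $(2w,\Delta(x,y),g)$ is not a tight triple, we get $|P\cap\hat y|>2\lfloor w/2\rfloor$. Each column accounts for at most two elements of $P\cap\hat y$. So $y$ is nonzero in at least $\lfloor w/2\rfloor+1$ columns of~$P$.
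\end{proof}

Lemma~\ref{lem:overlap} says that overlapping through a petal is transitive. We use this to find a small set that meets a long piece of a chain.

\begin{lemma}\label{lem:zoom}
For all $\ell\ge2$ and $z\ge0$, there is $N=N(\ell,z,H,q)$ with the following property. For every chain of length~$N$ and every set~$Z$ of at most $z$ elements, there are a subchain of length~$\ell$ and a set~$Y$ of at most $2H$ elements such that $Y\cap Z=\emptyset$ and $Y$ meets $\hat x$ for every row~$x$ of the subchain.
\end{lemma}

\begin{proof}
Let $m=2H\ell+z+q+1$ and $N=\ell\cdot M(\ell,m,H)$. Cut the chain into disjoint subchains of length~$\ell$ and apply Lemma~\ref{lem:tuples} to them. The links are distinct, so at most $2H\ell$ of the $m$ selected subchains have a link in~$C$. By~(b), at most $z$ of them have a petal meeting~$Z$. Choose a subchain $x_1,\dots,x_\ell$ of neither kind, with petals $P_1,\dots,P_\ell$.

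The $i$th link lies in $P_i\cap P_{i+1}$. In particular, all petals are nonempty, and Lemma~\ref{lem:overlap} applies to each~$P_i$. We show by induction that $P_1$ meets every~$P_i$. If $P_1$ meets $P_i$ and $i<\ell$, then both $\hat x_1$ and $\hat x_{i+1}$ meet~$P_i$. So they have a common element in~$P_i$. This element is outside~$C$ and hence in $P_1\cap P_{i+1}$. Thus, $Y=P_1$ is as required.
\end{proof}

\begin{theorem}\label{thm:easyfixed}
Let $L$ have no tight triple. Then the entry graphs of $L$-matrices over $q$ letters have tree-depth bounded in terms of $H$ and~$q$, and \DV{} is solvable on these matrices in $f(H,q)\cdot nd$ time.
\end{theorem}

\begin{proof}
Put $z=2H(2H+1)$, $\ell_{2H+1}=2$, and $\ell_{i-1}=N(\ell_i,z,H,q)$ for $i=2H+1,\dots,1$. Suppose that there is a chain of length~$\ell_0$. Apply Lemma~\ref{lem:zoom} successively for $i=1,\dots,2H+1$, each time to the subchain found last and with $Z=Y_1\cup\dots\cup Y_{i-1}$. We obtain nested subchains and pairwise disjoint sets $Y_1,\dots,Y_{2H+1}$. For a row~$x$ of the last subchain, $\hat x$ meets all these sets, contradicting $|\hat x|\le2H$. So there is no such chain. The entry graph can be built in $O(qnd)$ time, and Lemma~\ref{lem:algo} applies.
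\end{proof}

Since the theorem is structural, it covers related problems. One example is \textsc{Minimum Feature Set}~\cite{DR}, in which the rows come in two classes and only rows from different classes have to be separated.

\begin{corollary}
Fix $q$, $p$, and a set $L$ without tight triples. Consider matrices over $q$ letters that become $L$-matrices after deleting at most $p$ rows. On these, one can in linear time solve \DV{} and \textsc{Minimum Feature Set} with arbitrary column costs, and count the inclusion-minimal solutions.
\end{corollary}

\begin{proof}
One of the first $p+1$ rows is not deleted. With this row as the zero row, the deleted rows cut every chain into at most $p+1$ chains of an $L$-matrix, so chains have bounded length. Try these $p+1$ choices and use the shallowest depth-first search forest. Membership in a class is a vertex label, and all properties in question are MSO-definable.
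\end{proof}

For small alphabets, the same arguments give the following dichotomy. It includes all binary matrices whose rows have equal weight.

\begin{corollary}\label{cor:even}
Suppose that $q\ge2$ and $L$ has no odd number, or that $q=2$ and $L$ has one odd number. Then \DV{} on $L$-matrices over $q$ letters is NP-complete if $L$ contains even numbers $a<b\le2a$, and solvable in linear time otherwise.
\end{corollary}

\begin{proof}
Such numbers form a tight triple $(b,a,b)$, and Theorem~\ref{thm:hardfixed} gives hardness with two letters. If there are no such numbers, then no tight triple consists of even numbers only. This settles the first case.

In the second case, $|P\cap\hat y|$ is even in the proof of Lemma~\ref{lem:overlap}, because each column has only one symbol. So $\Delta(x,y)$ and $g$ are distinct members of~$L$ of the same parity, and both are even. The two triples used in that proof therefore consist of even numbers, and the proof of Theorem~\ref{thm:easyfixed} goes through.
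\end{proof}

\section{Unrestricted Alphabets and Tight Pairs}\label{sec:general}

With unboundedly many letters, a single column can split the rows into many small groups. This creates further hard cases. It also creates easy cases that contain arbitrarily long chains.

\subsection{NP-Completeness in the Presence of a Tight Pair}

\begin{theorem}\label{thm:hardgen}
If $L$ has a tight pair $(a,b)$, then \DV{} is NP-complete and APX-hard on $L$-matrices.
\end{theorem}

\begin{proof}
Suppose that $b=2w$. Then either $a>w$, or $a=w$ is even. In both cases $(b,a,b)$ is a tight triple, and Theorem~\ref{thm:hardfixed} applies.

Now let $b=2w+1$. Then $\lambda:=b-a\le w$. Given a cubic graph $G=(V,E)$, identify its edges with positive integers. Create a row $(v,e)$ for each edge~$e$ and each endpoint $v$ of~$e$. The columns are
\begin{itemize}
\item an \emph{index column}, in which row $(v,e)$ holds~$e$;
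\item for each $v\in V$, a $\lambda$-block for the rows $(v,e)$, labeled by~$e$;
\item for each $e\in E$, a $(\lambda-1)$-block for its two rows, labeled by $1$ and~$2$;
\item $w-\lambda$ private columns for each row.
\end{itemize}
Every row has $w$ nonzero entries outside the index column. Rows sharing neither the vertex nor the edge have distance $2w+1=b$. Sharing the vertex lowers the distance by~$\lambda$, and sharing the edge lowers it by $1+(\lambda-1)$. So all distances are $a$ or~$b$.

We verify Lemma~\ref{lem:transfer} for $\kappa=0$. The index column and one column from the block of each vertex of a vertex cover form a solution. Conversely, for $e=uv$, a solution without private columns must separate $(u,e)$ from $(v,e)$ in the block of $u$, of~$v$, or of~$e$. Replacing each selected block column by its vertex, or by an endpoint of its edge, gives a vertex cover of no larger size.
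\end{proof}

\subsection{Polynomial-Time Solvability in the Absence of Tight Pairs}

Throughout this subsection, $L$ has no tight pair. Equivalently,
\begin{equation}\label{eq:gap}
a\le b/2\ \text{ for all $a<b$ in $L$, with equality only if $a$ is odd.}
\end{equation}
The case of equality permits long chains. For example, let the rows be the edges of any bipartite graph, and let two columns hold their left and right endpoints. This is a $\{1,2\}$-matrix. We show that data reduction removes all long chains.

Column $j'$ \emph{dominates} column~$j$ if it separates every pair of rows that $j$ separates. This preorder underlies one of the kernels in~\cite{FBNS}. Our rule uses it to find rows whose constraints are implied by others, in the spirit of Weihe's rules for \textsc{Hitting Set}~\cite{Wei}.

\begin{rrule}\label{rule}
Delete a row $x$ if, for every row $y\ne x$, there are distinct rows $u,v\ne x$ such that each column in $D(u,v)$ is dominated by a column in $D(x,y)$.
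\end{rrule}

\begin{lemma}\label{lem:rule}
Reduction Rule~\ref{rule} preserves $\opt(S)$ and can be applied exhaustively in polynomial time.
\end{lemma}

\begin{proof}
Deleting a row cannot increase the optimum. Conversely, take a solution for $S$ without~$x$. Replace each of its columns by a dominating column that is maximal in the domination preorder of~$S$. The resulting set~$K$ still separates all rows other than~$x$.

Given $y\ne x$, let $u,v$ be as in the rule and let $j\in K\cap D(u,v)$. Some $j'\in D(x,y)$ dominates~$j$. By maximality, $j$ also dominates~$j'$, so $j\in D(x,y)$. Hence, $K$ is a solution for~$S$. The rule can be tested by trying all rows and columns, and it is applied at most $n$ times.
\end{proof}

The \emph{diameter} of a set of rows, or of a chain, is the largest distance between two of its rows. A chain can rarely attain the diameter in one step.

\begin{lemma}\label{lem:cross}
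There is $c=c(H)$ such that the following holds. If $R$ is a set of rows of diameter at most~$\delta$, then every chain has at most $c$ steps $(x,y)$ with $x,y\in R$ and $\Delta(x,y)=\delta$.
\end{lemma}

\begin{proof}
Let $c=M(2,4H+1,H)$. If there are more such steps, apply Lemma~\ref{lem:tuples} to them. Since $|C|\le4H$, some selected step~$s$ has its link in $P_1^s\cap P_2^s$. For $t\ne s$, property~(c) gives $\Delta(x_1^t,x_2^s)>\delta$, a contradiction.
\end{proof}

The next lemma handles equality in~\eqref{eq:gap}. It shows that a long chain forces a piece of the matrix to resemble the bipartite example above.

\begin{lemma}\label{lem:double}
Let $a,2a\in L$. For every $N_a$, there is $N'=N'(N_a,H)$ with the following property. Let $S$ be an $L$-matrix in which all chains of diameter at most~$a$ have length at most~$N_a$. If $S$ has a chain of length $N'$ and diameter at most~$2a$ whose steps all have distance at most~$a$, then Reduction Rule~\ref{rule} applies to~$S$.
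\end{lemma}

\begin{proof}
By~\eqref{eq:gap}, $a$ is odd, and every other member of $L\setminus\{2a\}$ is smaller than $a/2$ or larger than~$4a$. By the triangle inequality, ``distance at most~$2a$'' and ``distance less than~$a$'' are equivalence relations on the rows. Let $R$ be the class of the first relation that contains the chain. Call the classes of the second relation within~$R$ \emph{clusters}.

Rows in different clusters have distance $a$ or~$2a$. This distance depends only on the two clusters, since clusters have diameter less than~$a/2$. Let $\Gamma$ be the graph on the clusters in which adjacency means distance~$a$.

\medskip\noindent\emph{Step 1: Each edge of $\Gamma$ lies in exactly one maximal clique.}
We claim that
\begin{equation}\label{eq:mid}
\text{if $\Delta(u,v)=2a$ and $x,y$ are within distance $a$ of both $u$ and $v$, then $\Delta(x,y)\ne a$.}
\end{equation}
Indeed, each of $x,y$ agrees with $u$ and $v$ outside $D(u,v)$. Inside $D(u,v)$, it agrees with~$u$ in exactly $a$ columns and with~$v$ in the others. Thus, $\Delta(x,y)$ is the size of the symmetric difference of two $a$-element sets. This is even, whereas $a$ is odd.

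By~\eqref{eq:mid}, the common neighbors of two adjacent clusters are pairwise adjacent, which proves the assertion.

\medskip\noindent\emph{Step 2: The chain passes through many cliques.}
A \emph{jump} is a step of the chain between different clusters. It defines an edge of~$\Gamma$ and thus belongs to a unique maximal clique. The rows in a clique have diameter at most~$a$, so at most $c$ jumps belong to each clique by Lemma~\ref{lem:cross}. A subchain without jumps has length at most~$N_a$, so there are at least $N'/N_a-1$ jumps.

A \emph{turn} is a pair of successive jumps $(u,x)$, $(x',v)$ that belong to different cliques. Here $x$ and $x'$ lie in one cluster. Moreover, $\Delta(u,v)=2a$, since otherwise the two jumps would belong to a common clique.

Let $F$ be the graph on the maximal cliques containing a jump, where two cliques are adjacent if they contain the two jumps of a turn. Then $F$ is connected, has maximum degree at most~$2c$, and has at least $(N'/N_a-1)/c$ vertices. By choosing $N'$ large in terms of $N_a$ and~$H$, we can therefore make both the number of turns and the length of a path in~$F$ as large as needed below.

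\medskip\noindent\emph{Step 3: The rows of $R$ have a common center.}
Apply Lemma~\ref{lem:tuples} with $m=16H+1$ to the tuples $(u,x,x',v)$ of the turns. We have $|C|\le8H$, and each jump is in at most two turns. So some selected turn~$s$ has the links of both its jumps outside~$C$. Let $P_u,P_x,P_v$ be the petals of $u^s,x^s,v^s$, and let $t\ne s$. We use property~(c) and the fact that $R$ has diameter at most~$2a$.

The first link gives $\Delta(u^t,x^s)=a+|P_u\cap P_x|>a$, so $|P_u\cap P_x|=a$. The second link gives $\Delta(v^t,(x')^s)=2a$ in the same way. Since $x^s$ and $(x')^s$ are in one cluster, also $\Delta(v^t,x^s)=2a$, so $|P_v\cap P_x|=a$. Next, $\Delta(u^t,v^s)=2a+|P_u\cap P_v|$ shows that $P_u\cap P_v=\emptyset$. Thus, $|P_x|\ge2a$. As $|P_x|=\Delta(x^t,x^s)\le2a$, we get $|P_x|=2a$.

Let $B=\hat x^s\cap C$. For every row $y$ of~$S$, put $P(y)=\hat y\sd B$. The rows $x^1,\dots,x^m$ have pairwise disjoint petals of size~$2a$, so one of these petals avoids~$\hat y$. The distance from the corresponding row to~$y$ is
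\[
g(y):=a+|P(y)|/2\in L .
\]
For $y\in R$, it follows that $|P(y)|\in\{0,2a\}$. If $P(y)=\emptyset$, then $y$ is within distance~$a$ of all rows in~$R$ and at distance exactly~$a$ from~$x^s$. This contradicts~\eqref{eq:mid} for $u^s,v^s,x^s,y$. Since $\hat y\sd\hat y'=P(y)\sd P(y')$, we conclude that
\begin{equation}\label{eq:inside}
|P(y)|=2a\quad\text{and}\quad|P(y)\cap P(y')|=2a-\Delta(y,y')\qquad\text{for all }y,y'\in R.
\end{equation}
Now let $y\notin R$ and $y'\in R$. Then $g(y)>4a$, and hence
\[
\Delta(y,y')=g(y)-|P(y)\cap P(y')|\ge g(y)-2a>g(y)/2 .
\]
By~\eqref{eq:gap}, this forces $\Delta(y,y')=g(y)$. Therefore,
\begin{equation}\label{eq:outside}
P(y)\cap P(y')=\emptyset\qquad\text{for all }y\notin R,\ y'\in R.
\end{equation}

\medskip\noindent\emph{Step 4: There is a long induced path in $\Gamma$.}
No cluster has three pairwise nonadjacent neighbors, because by~\eqref{eq:inside} these would give three disjoint $a$-element subsets of a $2a$-element set. Together with Step~1, this shows that each cluster lies in at most two maximal cliques.

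Take a long path $Q_0,\dots,Q_r$ in~$F$. For $i\in[r]$, choose a row~$v_i$ from the middle cluster of a turn joining $Q_{i-1}$ and~$Q_i$. These are the only maximal cliques containing that cluster. So, for $i\ne j$, the distance $\Delta(v_i,v_j)$ is $a$ if $|i-j|=1$ and $2a$ otherwise.

By~\eqref{eq:inside}, each of the at most $2H$ elements of~$B$ lies in at most two of the sets~$P(v_i)$. For large~$r$, there are thus nine consecutive rows, renamed $v_1,\dots,v_9$, with $P(v_i)\cap B=\emptyset$. For these rows, $\hat v_i=B\cup P(v_i)$. The sets $A_i=P(v_i)\cap P(v_{i+1})$, $i\in[8]$, are pairwise disjoint and have size~$a$. Hence,
\[
\hat v_i=B\cup A_{i-1}\cup A_i\qquad(2\le i\le8).
\]

\medskip\noindent\emph{Step 5: For $2\le i\le7$, every $\hat y$ either contains $A_i$ or avoids it.}
Note that $\hat y\cap A_i=P(y)\cap A_i$, and suppose that this set is nonempty. Then $y\in R$ by~\eqref{eq:outside}, and $y$ is within distance~$a$ of both $v_i$ and~$v_{i+1}$ by~\eqref{eq:inside}. It is not in the same cluster as both. By symmetry, assume that $\Delta(y,v_i)=a$.

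Applying~\eqref{eq:mid} to $v_{i-1},v_{i+1},v_i,y$ shows that $\Delta(y,v_{i-1})=2a$. So $P(y)$ avoids~$A_{i-1}$. But it has $a$ elements in $P(v_i)=A_{i-1}\cup A_i$, and therefore contains~$A_i$.

\medskip\noindent\emph{Step 6: The row $v_5$ can be deleted.}
Let $2\le i\le7$. A \emph{key} of~$A_i$ is a column in~$B$ that has a symbol in~$A_i$. If a column has a symbol in~$A_i$, then it lies in $\hat v_i\cap\hat v_{i+1}=B\cup A_i$, so it is a key or belongs to~$A_i$. Conversely, let a column~$j$ belong to~$A_i$. Then the symbol of~$v_i$ in column~$j$ lies in~$A_i$, because otherwise $\hat v_{i-1}$ would contain this symbol but not~$j$. Thus, $A_i$ consists of pairs formed by a column and its symbol, together with one symbol for each key. As $|A_i|=a$ is odd, $A_i$ has a key.

Every key $z$ of $A_i$ dominates every column $j\in A_i$. To see this, let two rows differ in~$j$. By Step~5, one of them contains~$A_i$. The other cannot contain~$A_i$ as well, so it avoids~$A_i$. In particular, the two rows differ in~$z$. It follows that every column with a symbol in~$A_i$ is dominated by a key of~$A_i$.

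For $2\le i\le5$, we have $\hat v_{i+1}\sd\hat v_{i+2}=A_i\cup A_{i+2}$. Both rows are nonzero in every column of~$B$. If they differ in such a column, then it has one symbol in $A_i$ and one in~$A_{i+2}$. So $A_i$ and $A_{i+2}$ have the same keys, and every column in $D(v_{i+1},v_{i+2})$ is dominated by one of these keys.

Finally, let $y\ne v_5$. By~\eqref{eq:inside} and~\eqref{eq:outside}, $\hat y$ does not contain both $A_4$ and~$A_5$. By Step~5, it avoids one of them. If it avoids~$A_4$, then $D(v_5,y)$ contains all keys of~$A_4$, and the pair $v_3,v_4$ satisfies the condition of Reduction Rule~\ref{rule} for $x=v_5$. If it avoids~$A_5$, then the pair $v_6,v_7$ does.
\end{proof}

\begin{theorem}\label{thm:easygen}
Let $L$ have no tight pair. If Reduction Rule~\ref{rule} does not apply to an $L$-matrix, then its entry graph has tree-depth bounded in terms of~$H$. Consequently, \DV{} is solvable on $L$-matrices over arbitrary alphabets in $f(H)\cdot(nd)^{O(1)}$ time.
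\end{theorem}

\begin{proof}
We show by induction on $\delta\in L\cup\{0\}$ that chains of diameter at most~$\delta$ have length at most some $N_\delta$ depending only on~$H$. We start with $N_0=1$.

Let $\delta\in L$, and let $a$ be its predecessor in $L\cup\{0\}$. By Lemma~\ref{lem:cross}, a chain of diameter at most~$\delta$ splits into at most $c+1$ subchains whose steps all have distance at most~$a$. By~\eqref{eq:gap}, there are two cases.

If $\delta>2a$, then having distance at most~$a$ is transitive, because no member of~$L$ lies in $(a,2a]$. Each subchain then has diameter at most~$a$ and length at most~$N_a$. If $\delta=2a$, then each subchain is shorter than $N'(N_a,H)$ by Lemma~\ref{lem:double}. This completes the induction, and $\delta=H$ bounds all chains.

The algorithm applies Reduction Rule~\ref{rule} exhaustively. This preserves the optimum by Lemma~\ref{lem:rule}, and the result is still an $L$-matrix. It then renames letters to create a zero row, builds the entry graph, and invokes Lemma~\ref{lem:algo}.
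\end{proof}

\subsection{Large Distances}

Our running times cannot be made polynomial in~$H$ unless $\mathrm{P}=\mathrm{NP}$, even for a single distance.

\begin{proposition}\label{prop:equi}
\DV{} is NP-complete on binary matrices whose rows are equidistant, if the common distance is part of the input.
\end{proposition}

\begin{proof}
We reduce from the NP-complete \textsc{3-Dimensional Matching} problem~\cite{GJ}. Take $22$ disjoint copies of an instance, so that each of the three sides has $r$ points in total. Create a row for each point, an indicator column for each triple, and indicator columns for two of the sides. Add columns with two $1$'s until all pairs of rows have the same number~$\mu$ of common $1$'s. Then add private columns until all rows have the same weight, larger than~$\mu$. The matrix has polynomial size and equidistant rows. Set $k=r+2$.

A perfect matching and the two side columns form a solution. Conversely, let $K'$ be a solution of size at most~$k$ with the side columns removed. At most one row per side is zero on~$K'$. Thus, at most $r+2$ columns, each with at most three $1$'s, cover at least $3r-3$ rows.

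Since $3(r+2)-(3r-3)=9$, the number of non-triple columns in~$K'$ plus the number of rows covered more than once is at most~$9$. Each of these affects at most two copies, and the uncovered rows affect at most three. So at most $21$ copies are affected. In an unaffected copy, $K'$ selects a perfect matching.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have determined the complexity of \DV{} for every finite set of distances, both over unrestricted alphabets and over each fixed alphabet of at least four letters. In these settings, each distance set either forces bounded tree-depth, possibly after data reduction, or makes the problem APX-hard.

The classification remains incomplete for two and three letters when odd distances are allowed. It cannot be the same as for four letters: $\{3,4\}$ has a tight triple but is easy for binary matrices by Corollary~\ref{cor:even}. The matching argument of Froese et al.~\cite{FBNS} suggests that methods beyond tree decompositions will be needed there.

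Our bounds on tree-depth come from iterating the sunflower lemma and are far too large for practical use. It would be interesting to find their true order of growth, and to replace the logical meta-theorem by a dynamic program with elementary dependence on~$H$.

\end{document}
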